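\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ml}{\mathrm{ml}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}

\title{\Large\bf A proof of Kaneko's Leaf Distance Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The leaf distance of a tree is the least distance between two of its leaves. Kaneko conjectured in 2001 that, for $d \geq 3$, a connected graph $G$ of order at least $d+1$ has a spanning tree with leaf distance at least $d$, provided that $G-S$ has fewer than $\frac{2|S|}{d-2}$ isolated vertices for every nonempty vertex set $S$. This was known for $d \leq 4$, for $d \geq |V(G)|/3$, and for graphs with independence number at most five.

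We prove the conjecture for all $d$, in a stronger form: it suffices that every independent set of even size $2k>0$ has more than $k(d-2)$ neighbors, and the tree can be chosen with the fewest leaves among all spanning trees of $G$. We deduce this from a theorem about arbitrary hereditary families of vertex sets, which also gives a weighted version. Examples show that the bound is sharp for every $d$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{leaf} of a tree is a vertex of degree one, and the \emph{leaf distance} of a tree is the least distance between two distinct leaves. For a graph $G$, let $i(G)$ be the number of isolated vertices and $\alpha(G)$ the independence number. For $I \subseteq V(G)$, let $N(I)$ be the set of vertices outside $I$ that have a neighbor in $I$, and let $N[I]:=I \cup N(I)$.

In a graph of order $n$, a spanning tree with leaf distance $n-1$ is a Hamilton path. At the other extreme, for $n \geq 4$, leaf distance at least three means that no two leaves have a common neighbor. Kaneko characterized the graphs with a spanning tree of the latter kind.

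\begin{theorem}[\cite{Kaneko}]\label{d=3}
A connected graph $G$ of order at least $4$ has a spanning tree with leaf distance at least $3$ if and only if $i(G-S)<2|S|$ for every nonempty $S \subseteq V(G)$.
\end{theorem}

In the same paper he proposed a sufficient condition for every larger distance. For background on spanning trees with prescribed properties, see the survey \cite{OY}.

\begin{conjecture}[Kaneko's Conjecture, \cite{Kaneko}]\label{kaneko-conj}
Let $d \geq 3$ be an integer and $G$ a connected graph of order at least $d+1$. If
$$i(G-S)<\frac{2|S|}{d-2}$$
for every nonempty $S \subseteq V(G)$, then $G$ has a spanning tree with leaf distance at least $d$.
\end{conjecture}

Theorem~\ref{d=3} gives the case $d=3$, and Kaneko, Kano and Suzuki \cite{KKS} proved the case $d=4$. The hypothesis is a condition of Hall type. Indeed, if $I$ is a nonempty independent set, then taking $S=N(I)$ gives
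\begin{equation}\label{hall}
|N(I)|>\frac{d-2}{2}\,|I|.
\end{equation}
Erbes, Molla, Mousley and Santana \cite{EMMS} observed that the two conditions are equivalent. They also found that, when the independence number is small, (\ref{hall}) is needed only for sets of even size.

\begin{theorem}[\cite{EMMS}]\label{emms}
Let $d \geq 4$ be an integer and $G$ a connected graph of order at least $d+1$ with $\alpha(G) \leq 5$. If $|N(I)|>k(d-2)$ for every $k \geq 1$ and every independent set $I$ of size $2k$, then $G$ has a spanning tree with leaf distance at least $d$.
\end{theorem}

They deduced Conjecture~\ref{kaneko-conj} for $d \geq |V(G)|/3$. Their results were later used to obtain size and spectral conditions for such trees \cite{LY,Zhou}. To our knowledge, the conjecture has remained open for every $d \geq 5$.

Our main result removes the restriction on $\alpha(G)$ from Theorem~\ref{emms}, and controls the number of leaves as well. For a connected graph $G$ with at least two vertices, let $\ml(G)$ be the minimum number of leaves of a spanning tree of $G$.

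\begin{theorem}\label{main}
Let $d \geq 3$ be an integer and $G$ a connected graph of order at least $d+1$. If $|N(I)|>k(d-2)$ for every $k \geq 1$ and every independent set $I$ of size $2k$, then $G$ has a spanning tree with exactly $\ml(G)$ leaves and with leaf distance at least $d$.
\end{theorem}

By Inequality (\ref{hall}), we obtain the following.

\begin{corollary}
Kaneko's Conjecture holds for every $d \geq 3$.
\end{corollary}

A tree has leaf distance at least $d$ exactly when no path between two leaves has at most $d$ vertices. Our argument uses only that this restriction on the vertex set of a path is inherited by subsets. A family $\cS$ of subsets of $V(G)$ is \emph{hereditary} if every subset of a member of $\cS$ belongs to $\cS$. Given such a family, call a path $P$ \emph{small} if $V(P) \in \cS$, and \emph{large} otherwise.

\begin{theorem}\label{hereditary}
Let $G$ be a connected graph with at least two vertices, and let $\cS$ be a hereditary family of subsets of $V(G)$ with $V(G) \notin \cS$. Then at least one of the following holds.
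\begin{itemize}
\item[(i)] $G$ has a spanning tree with $\ml(G)$ leaves in which every path between two distinct leaves is large.
\item[(ii)] For some $k \geq 1$, $G$ has vertex-disjoint small paths $Q_1, \ldots, Q_k$ whose end-vertices form an independent set $I$ of size $2k$ with $N[I] \subseteq V(Q_1) \cup \cdots \cup V(Q_k)$.
\end{itemize}
\end{theorem}

One consequence is a weighted version of Theorem~\ref{main}. For a function $w$ on $V(G)$ and $X \subseteq V(G)$, write $w(X):=\sum_{v \in X}w(v)$.

\begin{corollary}\label{weighted}
Let $G$ be a connected graph with at least two vertices, let $w:V(G) \rightarrow \mathbb{R}_{\geq 0}$, and let $0 \leq c<w(V(G))$. If $w(N[I])>kc$ for every $k \geq 1$ and every independent set $I$ of size $2k$, then $G$ has a spanning tree with $\ml(G)$ leaves in which every path between two distinct leaves has weight greater than $c$.
\end{corollary}

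In Section~\ref{sec-frames} we partition a spanning tree into paths, and develop three operations on such partitions. In Section~\ref{sec-proof} we apply them to an extremal partition to prove Theorem~\ref{hereditary}, and then derive Corollary~\ref{weighted} and Theorem~\ref{main}. The proofs are self-contained, but three of their ingredients have well-known precedents. Path systems with independent end-vertices are a classical tool for spanning trees with few leaves; see Win \cite{Win}. The exchange in Proposition~\ref{exchange} is the usual augmentation for independent transversals in a matroid; compare Rado \cite{Rado}. The device of a lexicographically minimal ``legal order'' is taken from the work of Yang \cite{Yang} and of Jiang and Yang \cite{JY} on the Nine Dragon Tree Conjecture.

In Section~\ref{sec-sharp} we check that the strict inequality in Conjecture~\ref{kaneko-conj} and Theorem~\ref{main} cannot be relaxed, even if it is retained for all independent sets up to any fixed size.

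\begin{theorem}\label{sharp}
For all integers $d \geq 3$ and $k \geq 2$, there is a connected graph $G$ of order $kd$ with no spanning tree of leaf distance at least $d$, such that $|N(I)| \geq \frac{d-2}{2}|I|$ for every independent set $I$, with strict inequality whenever $0<|I|<k$.
\end{theorem}

We close this section with some conventions. A path may consist of a single vertex. A path in $G$ is \emph{cyclic} if its end-vertices are equal or adjacent in $G$. If $Q$ is cyclic and $v \in V(Q)$, then $G$ has a path with vertex set $V(Q)$ that has $v$ as an end-vertex. For a set $\cK$ of paths, $V(\cK)$ is the union of their vertex sets. A \emph{sink component} of a digraph is the vertex set of a strong component that no arc leaves. Every vertex of a digraph can reach some sink component by a directed path.

\section{The frames of a graph}\label{sec-frames}

Throughout this section, $G$ is a connected graph with at least two vertices. We give every path two \emph{ports}, one at each end-vertex. A one-vertex path has two distinct ports, both at its only vertex.

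\begin{definition}
A \emph{frame} of $G$ is a triple $\Phi=(T,\cP,\omega)$ with the following properties.
\begin{itemize}
\item $T$ is a spanning tree of $G$, and $\cP$ is a set of vertex-disjoint paths of $T$ covering $V(G)$. The edges of $T$ that lie in no member of $\cP$ are the \emph{links} of $\Phi$.
\item $\omega$ is an injective map from a subset of the links to the ports of the members of $\cP$, such that the port $\omega(e)$ is at one of the two vertices of $e$.
\end{itemize}
We say that the port $\omega(e)$, and also the path to which it belongs, \emph{owns} $e$. A link outside the domain of $\omega$ is \emph{unowned}, and a port outside the image of $\omega$ is \emph{free}. Let $u(\Phi)$ be the number of unowned links and $f(\Phi)$ the number of free ports.
\end{definition}

Contracting the members of $\cP$ turns $T$ into a tree whose edges are the links. Thus every link joins two different members of $\cP$, and there are $|\cP|-1$ links. Since there are $2|\cP|$ ports,
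\begin{equation}\label{count}
f(\Phi)=2|\cP|-\bigl(|\cP|-1-u(\Phi)\bigr)=|\cP|+u(\Phi)+1.
\end{equation}

\begin{observation}\label{leaves}
\begin{itemize}
\item[(i)] In a frame $(T,\cP,\omega)$ there is a free port at every leaf of $T$.
\item[(ii)] The minimum of $f(\Phi)$ over all frames $\Phi$ of $G$ is $\ml(G)$.
\end{itemize}
\end{observation}

\begin{proof}
Let $v$ be a leaf of $T$, lying on $P \in \cP$. If $P$ has an edge, then $v$ is an end-vertex of $P$ and is incident with no link. Otherwise there are two ports at $v$ and only one link. This proves $(i)$, and hence $f(\Phi) \geq \ml(G)$ for every frame $\Phi$.

Conversely, let $T$ be a spanning tree with $\ell=\ml(G)$ leaves. Start with a path of $T$ between two leaves. While some leaf $v$ is uncovered, follow $T$ from $v$ toward the subtree covered so far, and take the uncovered part of this route as a new path. Let the last port of the new path own the edge joining it to the covered subtree. Once all leaves are covered, so is all of $T$. We obtain a frame with $\ell-1$ paths and no unowned link. By (\ref{count}), it has $\ell$ free ports.
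\end{proof}

A frame $\Phi$ is \emph{minimum} if $f(\Phi)=\ml(G)$. By Observation~\ref{leaves}, minimum frames exist, and the tree of a minimum frame has exactly $\ml(G)$ leaves.

For a frame $(T,\cP,\omega)$, let $D(\cP)$ be the digraph with vertex set $\cP$ that has an arc from $P$ to $P'$ whenever $P \neq P'$ and an end-vertex of $P$ is adjacent in $G$ to a vertex of $P'$. In particular, if $P$ owns a link joining it to $P'$, then there is an arc from $P$ to $P'$.

The first operation merges two paths. It supplies the independent sets to which the Hall-type condition will be applied.

\begin{proposition}\label{independent}
Let $\Phi=(T,\cP,\omega)$ be a minimum frame, and let $\cK$ be a sink component of $D(\cP)$ with $|\cK| \geq 2$. Then the end-vertices of the members of $\cK$ form an independent set of size $2|\cK|$.
\end{proposition}

\begin{proof}
Suppose not. Then two distinct members $Q,Q'$ of $\cK$ have adjacent end-vertices, or some $Q \in \cK$ is cyclic. In the second case, since $\cK$ is strongly connected and $|\cK| \geq 2$, some other $Q' \in \cK$ has an end-vertex adjacent to a vertex $v$ of $Q$, and $V(Q)$ is spanned by a path starting at $v$. So in both cases $G$ has a path $M$ with $V(M)=V(Q) \cup V(Q')$. Put
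$$\cP':=(\cP \setminus \{Q,Q'\}) \cup \{M\}.$$

For each $P \in \cK \setminus \{Q,Q'\}$, take a shortest directed path in $D(\cP)$ from $P$ to $\{Q,Q'\}$; it stays in $\cK$. Its first arc gives an edge $g_P$ of $G$ from an end-vertex of $P$ to a member of $\cK$ that is closer to $\{Q,Q'\}$. The edges $g_P$ are distinct.

Let $H$ be the spanning subgraph of $G$ formed by the members of $\cP'$, the edges $g_P$, and those links of $\Phi$ that have at most one vertex in $V(\cK)$. Then $H[V(\cK)]$ is connected, and every edge of $T$ missing from $H$ has both vertices in $V(\cK)$. Hence $H$ is connected. Let $T'$ be a spanning tree of $H$ containing all members of $\cP'$.

We assign owners to the edges of $T'$ outside these paths. An edge $g_P$ is given to a port of $P$ at the vertex where it starts. Any other such edge is a link of $\Phi$ with at most one vertex in $V(\cK)$. As no arc leaves $\cK$, it is not owned in $\Phi$ by a member of $\cK$. So it can keep its owner if it has one, and otherwise it stays unowned. This defines a frame $\Phi'=(T',\cP',\omega')$ with $u(\Phi') \leq u(\Phi)$ and $|\cP'|=|\cP|-1$. By (\ref{count}), $f(\Phi')<f(\Phi)$, a contradiction.
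\end{proof}

The second operation keeps the paths and exchanges links.

\begin{proposition}\label{exchange}
Let $\Phi=(T,\cP,\omega)$ be a minimum frame, and let $\cP$ be the disjoint union of $\cR$ and $\cU$. Suppose that $\cU \neq \emptyset$ and that every member of $\cU$ can reach $\cR$ in $D(\cP)$. Then there is a minimum frame $\Phi'=(T',\cP,\omega')$ such that
\begin{itemize}
\item[(a)] every unowned link of $\Phi$ is an unowned link of $\Phi'$;
\item[(b)] every owned link of $\Phi$ that joins two members of $\cR$ is a link of $\Phi'$, owned by the same port;
\item[(c)] in $\Phi'$, some member of $\cU$ owns a link joining it to a member of $\cR$.
\end{itemize}
\end{proposition}

\begin{proof}
For each $P \in \cU$, choose a port $\pi_P$ of $P$ and an edge $g_P$ of $G$ from the vertex of $\pi_P$ to a member of $\cP$ whose distance to $\cR$ in $D(\cP)$ is smaller than that of $P$. The edges $g_P$ are distinct. Let $F$ be the graph formed by the members of $\cP$, the links of $\Phi$ joining two members of $\cR$, and the edges $g_P$. We can build $F$ from the forest $T[V(\cR)]$ by adding the members of $\cU$ in order of their distance to $\cR$, each attached by a single edge. So $F$ is a forest.

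Consider the minimum frames with path set $\cP$ that satisfy $(a)$ and $(b)$; the frame $\Phi$ is one of them. Among these, choose $\Phi'=(T',\cP,\omega')$ to maximize the number of $P \in \cU$ such that $\pi_P$ owns $g_P$.

Suppose that $\pi_P$ is free in $\Phi'$ for some $P \in \cU$. If $g_P \in E(T')$, put $e:=g_P$. Otherwise, let $e$ be an edge of the unique cycle of $T'+g_P$ that is not in $F$. In both cases $e$ is a link of $\Phi'$, it is not one of the links in $(b)$, and $e \neq g_{P'}$ for all $P' \in \cU \setminus \{P\}$. Form a frame $\Phi''$ with tree $T'-e+g_P$ and path set $\cP$ as follows: release the owner of $e$ if there is one, let $\pi_P$ own $g_P$, and change nothing else.

If $e$ is unowned in $\Phi'$, then $f(\Phi'')=f(\Phi')-1$, which is impossible. So $e$ is owned in $\Phi'$. Then $f(\Phi'')=f(\Phi')$, and $\Phi''$ satisfies $(a)$ and $(b)$. This contradicts the choice of $\Phi'$.

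Therefore every port $\pi_P$ with $P \in \cU$ owns a link in $\Phi'$. These $|\cU|$ links are distinct. Since $T'$ is a tree, at most $|\cU|-1$ links join two members of $\cU$. This proves $(c)$.
\end{proof}

The third operation keeps the tree, and makes a given path between two leaves a member of the partition.

\begin{proposition}\label{extract}
Let $\Phi=(T,\cP,\omega)$ be a minimum frame, and let $Z$ be a path of $T$ between two distinct leaves. Let $\cP_Z$ consist of $Z$ and the components of $P-V(Z)$ for all $P \in \cP$. Then there is a minimum frame $\Phi_Z=(T,\cP_Z,\omega_Z)$ such that every link $e$ of $\Phi$ with $e \notin E(Z)$ is a link of $\Phi_Z$, and
\begin{itemize}
\item[(a)] if $e$ is owned in $\Phi$ by a port at a vertex $v \notin V(Z)$, then $e$ is owned in $\Phi_Z$ by a port at $v$;
\item[(b)] otherwise, $e$ is unowned in $\Phi_Z$.
\end{itemize}
\end{proposition}

\begin{proof}
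Fix a direction on each $P \in \cP$, and let $C$ be a component of $P-V(Z)$. Then both $P$ and $C$ have a first port and a last port. If $C$ contains the first vertex of $P$, the first port of $C$ takes over the role of the first port of $P$: it owns the same link, or is free if that port was free. Otherwise, the vertex preceding $C$ on $P$ lies on $Z$. The edge of $P$ from this vertex to $C$ lies in no member of $\cP_Z$, and we let the first port of $C$ own it. The last port of $C$ is treated symmetrically. We leave both ports of $Z$ free and all remaining links unowned.

Each newly assigned edge was not a link of $\Phi$, and has exactly one vertex outside $Z$. So no edge receives two owners, and we obtain a frame $\Phi_Z$ satisfying $(a)$ and $(b)$.

The free ports of $\Phi_Z$ are the two ports of $Z$ and those inherited from the free ports of $\Phi$ at vertices outside $Z$. By Observation~\ref{leaves} $(i)$, at least two free ports of $\Phi$ are at vertices of $Z$. Hence $f(\Phi_Z) \leq f(\Phi)$, and $\Phi_Z$ is minimum.
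\end{proof}

\section{The hereditary version of Kaneko's Conjecture}\label{sec-proof}

In this section we prove Theorem~\ref{hereditary} and its consequences. Let $G$ and $\cS$ be as in that theorem, and let $n:=|V(G)|$. The following notion records an order in which the small paths of a frame are attached to its large paths.

\begin{definition}\label{legal}
Let $\Phi=(T,\cP,\omega)$ be a frame. A \emph{legal order} of $\Phi$ is a sequence
$$\sigma=\bigl((x_1,y_1), \ldots, (x_t,y_t)\bigr), \qquad t \geq 0,$$
such that the edges $e_i:=x_iy_i$ are distinct links of $\Phi$ and the following conditions hold.
\begin{itemize}
\item[(L1)] Every index $i$ is of one of two types:
\begin{itemize}
\item[] \emph{type A}: $e_i$ is owned by a port at $x_i$, and the member $P_i$ of $\cP$ containing $x_i$ is small;
\item[] \emph{type B}: $e_i$ is unowned.
\end{itemize}
\item[(L2)] The paths $P_i$, for $i$ of type A, are distinct.
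\item[(L3)] For every $i$, the vertex $y_i$ lies on a large member of $\cP$, or on $P_j$ for some $j<i$ of type A.
\end{itemize}
The \emph{signature} of $\sigma$ is the sequence $(s_1, \ldots, s_n)$, where
\[
s_i:=
\begin{cases}
|V(P_i)|, & \text{if $i \leq t$ and $i$ is of type A},\\
0, & \text{if $i \leq t$ and $i$ is of type B},\\
\infty, & \text{if $i>t$}.
\end{cases}
\]
\end{definition}

The empty sequence is a legal order of every frame. We always have $t \leq n-1$, because the $e_i$ are distinct edges of $T$. Signatures are compared lexicographically. In particular, appending a term to a legal order decreases its signature.

\begin{proof}[Proof of Theorem~\ref{hereditary}]
Assume that $(ii)$ fails. Among the finitely many pairs consisting of a minimum frame $\Phi=(T,\cP,\omega)$ and a legal order $\sigma$ of $\Phi$, choose one such that
\begin{itemize}
\item[(C1)] the number of vertices lying on large members of $\cP$ is minimum;
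\item[(C2)] subject to (C1), the signature of $\sigma$ is minimum;
\item[(C3)] subject to (C1) and (C2), the number of vertices of out-degree zero in $D(\cP)$ is minimum.
\end{itemize}
The tree $T$ has $\ml(G)$ leaves, and we shall show that it satisfies $(i)$.

We use the notation of Definition~\ref{legal} for $\sigma$. Let $\cR$ consist of the large members of $\cP$ and the paths $P_i$ with $i$ of type A. Let $\cU:=\cP \setminus \cR$. Every member of $\cU$ is small.

\begin{claim}\label{reach}
Every member of $\cU$ can reach $\cR$ in $D(\cP)$.
\end{claim}

\begin{proof}
Otherwise $D(\cP)$ has a sink component $\cK \subseteq \cU$. Let $I$ be the set of end-vertices of the members of $\cK$. These paths are small, and $N[I] \subseteq V(\cK)$ because no arc leaves $\cK$. As $(ii)$ fails, $I$ is not an independent set of size $2|\cK|$. By Proposition~\ref{independent}, $\cK$ consists of a single path $Q$, and this path must be cyclic.

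Since $Q$ is small, $V(Q) \neq V(G)$. Since $G$ is connected, some $v \in V(Q)$ has a neighbor outside $V(Q)$. Let $Q'$ be a path with vertex set $V(Q)$ and end-vertex $v$, and replace $Q$ by $Q'$ in both $T$ and $\cP$. The result is a spanning tree with the same links as before. The path $Q$ has out-degree zero, so it owns no link, and all owners can be kept. By (\ref{count}), we have a minimum frame.

The large paths are unchanged. As $Q \notin \cR$, the sequence $\sigma$ is still a legal order, with the same signature. But $Q'$ has positive out-degree, while the out-degrees of all other paths are unchanged. This contradicts (C3).
\end{proof}

\begin{claim}\label{all}
$\cU=\emptyset$.
\end{claim}

\begin{proof}
Suppose $\cU \neq \emptyset$. By Claim~\ref{reach}, Proposition~\ref{exchange} applies; let $\Phi'$ be the frame it provides. If $i$ is of type A, then $e_i$ joins two members of $\cR$ by (L3). So by parts $(a)$ and $(b)$ of the proposition, $\sigma$ is a legal order of $\Phi'$ with the same types and the same signature.

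By part $(c)$, $\Phi'$ has a link $xy$, owned by a port at $x$, such that $x$ lies on a member of $\cU$ and $y$ on a member of $\cR$. This link differs from all the $e_i$, none of which is owned by a member of $\cU$. Appending $(x,y)$ to $\sigma$ as a term of type A gives a legal order of $\Phi'$ with a smaller signature. Since $\Phi'$ has the same path set as $\Phi$, this contradicts (C2).
\end{proof}

Now suppose that $T$ contains a small path $Z$ between two distinct leaves. Let $\Phi_Z=(T,\cP_Z,\omega_Z)$ be the minimum frame given by Proposition~\ref{extract}.

\begin{claim}\label{avoid}
$Z$ is disjoint from all large members of $\cP$, and $\cP_Z$ has the same large members as $\cP$.
\end{claim}

\begin{proof}
The path $Z$ is small, and so is every subpath of a small path. Hence every large member of $\cP_Z$ is a component of $P-V(Z)$ for some large $P \in \cP$. If $Z$ met a large member of $\cP$, then the large members of $\cP_Z$ would cover fewer vertices than those of $\cP$, contrary to (C1). Both assertions follow.
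\end{proof}

By Claims~\ref{all} and \ref{avoid}, $Z$ meets $P_i$ for some index $i$ of type A. Let $i$ be the least such index, and put
$$\sigma':=\bigl((x_1,y_1), \ldots, (x_i,y_i)\bigr).$$
We show that $\sigma'$ is a legal order of $\Phi_Z$ with a smaller signature than $\sigma$.

The large members of $\cP$, and the paths $P_j$ with $j<i$ of type A, are disjoint from $Z$. So they are members of $\cP_Z$. By (L3), for every $j \leq i$ the vertex $y_j$ lies on one of them. Thus $e_j \notin E(Z)$, and $e_j$ is a link of $\Phi_Z$. By Proposition~\ref{extract}, every index $j<i$ keeps its type and its value $s_j$, and keeps its path $P_j$ if it is of type A. In particular, (L3) holds for $\sigma'$ in $\Phi_Z$. It remains to examine the index $i$.

\smallskip

\noindent{\bf Case 1.} $x_i \notin V(Z)$. By Proposition~\ref{extract} $(a)$, the link $e_i$ is owned in $\Phi_Z$ by a port at $x_i$. The member of $\cP_Z$ containing $x_i$ is a proper subpath of $P_i$. It is therefore small, and distinct from the earlier paths $P_j$. So $i$ is of type A, and its new value is less than $|V(P_i)|=s_i$.

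\smallskip

\noindent{\bf Case 2.} $x_i \in V(Z)$. By Proposition~\ref{extract} $(b)$, the link $e_i$ is unowned in $\Phi_Z$. So $i$ is now of type B, and its new value is $0<|V(P_i)|=s_i$.

\smallskip

In both cases $\sigma'$ is a legal order of $\Phi_Z$ whose signature agrees with that of $\sigma$ in the first $i-1$ entries and is smaller in the $i$-th entry. By Claim~\ref{avoid}, $\Phi_Z$ attains the minimum in (C1), so this contradicts (C2). Hence every path of $T$ between two distinct leaves is large, and $(i)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{weighted}]
The family $\cS:=\{X \subseteq V(G): w(X) \leq c\}$ is hereditary and does not contain $V(G)$. If alternative $(ii)$ of Theorem~\ref{hereditary} held, its independent set $I$ of size $2k$ would satisfy
$$w(N[I]) \leq \sum_{j=1}^{k}w(V(Q_j)) \leq kc,$$
contrary to the hypothesis. So alternative $(i)$ holds.
\end{proof}

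\begin{proof}[Proof of Theorem~\ref{main}]
Every independent set $I$ of size $2k>0$ satisfies
$$|N[I]|=2k+|N(I)|>kd.$$
Also $|V(G)|>d$. Apply Corollary~\ref{weighted} with $c=d$ and with all weights equal to $1$. We obtain a spanning tree with $\ml(G)$ leaves in which every path between two distinct leaves has at least $d+1$ vertices. Its leaf distance is at least $d$.
\end{proof}

\section{Sharpness of the bound}\label{sec-sharp}

We finish with the examples announced in the introduction.

\medskip

\noindent{\bf Theorem~\ref{sharp}.} {\it For all integers $d \geq 3$ and $k \geq 2$, there is a connected graph $G$ of order $kd$ with no spanning tree of leaf distance at least $d$, such that $|N(I)| \geq \frac{d-2}{2}|I|$ for every independent set $I$, with strict inequality whenever $0<|I|<k$.}

\begin{proof}
Put $a:=\lfloor (d-1)/2 \rfloor$ and $b:=\lceil (d-1)/2 \rceil$, so that $1 \leq a \leq b$ and $a+b=d-1$. Take disjoint cliques
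$$H=\{h_1, \ldots, h_k\}, \qquad A_1, \ldots, A_k, \qquad B_1, \ldots, B_k,$$
where $|A_j|=a$ and $|B_j|=b$. For each $j$, join every vertex of $A_j$ to every vertex of $H$, and every vertex of $B_j$ to $h_j$. The resulting graph $G$ is connected and has $kd$ vertices.

\begin{claim}\label{expansion}
Every nonempty independent set $I$ satisfies $|N[I]| \geq \frac{d}{2}|I|$, with strict inequality if $|I|<k$.
\end{claim}

\begin{proof}
If $h_j \in I$, replace $h_j$ by a vertex of $B_j$. This keeps $I$ independent and of the same size, and does not enlarge $N[I]$. So we may assume $I \cap H=\emptyset$. Suppose that $I$ meets $p$ of the cliques $A_j$ and $q$ of the cliques $B_j$. Then $|I|=p+q$.

If $p=0$, then $|N[I]|=q(b+1)>\frac{d}{2}|I|$. If $p>0$, then $|N[I]|=pa+qb+k$. The numbers $\frac{d}{2}-a$ and $\frac{d}{2}-b$ are non-negative and have sum $1$, so
\[
|N[I]|-\frac{d}{2}|I|=k-p\Bigl(\frac{d}{2}-a\Bigr)-q\Bigl(\frac{d}{2}-b\Bigr) \geq k-\max\{p,q\}.
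\]
The last quantity is non-negative, and it is positive if $|I|<k$.
\end{proof}

\begin{claim}\label{close}
Every spanning tree $T$ of $G$ has two leaves at distance at most $d-1$.
\end{claim}

\begin{proof}
Let $C_1, \ldots, C_m$ be the components of $T-H$ contained in $A_1 \cup \cdots \cup A_k$. Each lies in a single $A_j$, so $m \geq k$ and each has at most $a$ vertices. Each is joined to $H$ by at least one edge of $T$. After contracting $C_1, \ldots, C_m$, the edges of $T$ joining them to $H$ form a forest on $m+k$ vertices. So there are at most $m+k-1<2m$ such edges.

Hence some $C_r$ is joined to the rest of $T$ by exactly one edge, ending at $h_j$, say. A vertex of $C_r$ farthest from $h_j$ in $T$ is a leaf of $T$, at distance at most $a$ from $h_j$. Since $N(B_j)=\{h_j\}$, a vertex of $B_j$ farthest from $h_j$ in $T$ is also a leaf of $T$, at distance at most $b$ from $h_j$. These two leaves are at distance at most $a+b=d-1$.
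\end{proof}

As $|N(I)|=|N[I]|-|I|$, the theorem follows from Claims~\ref{expansion} and \ref{close}.
\end{proof}

In these graphs, for any $S \subseteq V(G)$, the isolated vertices of $G-S$ form an independent set whose neighbors all lie in $S$. Hence $i(G-S) \leq \frac{2|S|}{d-2}$ for every $S$. So, for every $d \geq 3$, both Conjecture~\ref{kaneko-conj} and Theorem~\ref{main} become false if equality is allowed in their hypotheses.

\end{document}
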